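\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{Volterra clocks with arbitrary time changes:\\ pathwise limits and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abi Jaber, Attal and S\o jmark proved that Volterra clocks converge in law to Brownian first passage processes when the memory kernel tends to a Dirac mass, provided that the time change $f$ is smooth and at most quadratic. We prove convergence for every continuous non-decreasing $f$, with no martingale hypothesis, and almost surely when the clocks share their Brownian motion. The limit kernel need not be a Dirac mass: for non-degenerate noise and a positive input, every weak limit of the kernels is allowed. In the same non-degenerate setting we characterise the kernels and inputs for which a clock exists, and we show that it is then a unique functional of the Brownian path. We also obtain an $L^1$ error bound that does not depend on $f$. It gives the optimal orders $1/n$ for fast mean reversion and $\alpha$ for hyper-rough kernels.
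\end{abstract}

\section{Introduction}

A continuous increasing process can acquire jumps in the limit when its memory concentrates on shorter and shorter windows. We study this transition for the equation
\begin{equation}\label{eq:clock}
X_t=G(t)+\int_0^tK(t-s)\bigl(-\lambda X_s+\nu W_{f(X_s)}\bigr)\,ds ,
\end{equation}
where $W$ is a Brownian motion, $K\ge0$, $\lambda,\nu\ge0$, and $f$ and $G$ are non-decreasing. Its non-decreasing solutions are the \emph{Volterra clocks} of Abi Jaber, Attal and S\o jmark \cite{AAS}. Their main result \cite[Theorem 3.9]{AAS} says that, as $K^n(t)dt\Rightarrow\delta_0$, the clocks converge in law, in the $M_1$ topology and jointly with $W$, to
\begin{equation}\label{eq:passage}
X^*_t=\inf\{y\ge0:\ (1+\lambda)y-\nu W_{f(y)}>G(t)\}.
\end{equation}
It assumes that the time changes are $C^1$ and at most quadratic, that $W_{f(X)}$ is a true martingale, and that $G$ is continuous. We show that this limit is a property of individual Brownian paths, and one instance of a general continuity theorem.

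\subsection{Earlier work on scaling limits}

For $f(y)=y$, equation \eqref{eq:clock} describes the integrated Volterra square-root process. Its Inverse Gaussian limits were found under fast mean reversion in \cite{Mec,AD,BF} and for hyper-rough kernels in \cite{AAR}. Xu \cite{Xu} obtained affine equations whose kernel is a potential measure, possibly with an atom at zero, as limits of Hawkes processes. \v Zitkovi\'c \cite{Zit} proved stability in law for scalar affine models with measure kernels, and Wang, Xu and Zhu \cite{WXZ} obtained multitype Inverse Gaussian limits. These results concern laws, and they rest on the affine or branching structure.

For non-affine $f$ and general kernels, \cite{AAS} is the strongest result we know. There the limit is identified by comparing expectations, and this is where quadratic growth is needed. Existence beyond quadratic growth is judged unlikely in \cite[Section 3.1]{AAS}, and neither uniqueness nor rates are addressed.

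In the Markovian case, \eqref{eq:clock} is an ordinary differential equation with an irregular right-hand side. McCrickerd \cite{McC} solved it path by path, using strict monotonicity in time, and obtained the first passage limit in that way. See also \cite{CPU} for time-change equations of branching processes with immigration. We extend this point of view to equations with memory. The choice of driving noise matters here. Huber \cite{Hub} and Neuman \cite{Neu} have shown that the rough square-root equation is not pathwise unique with respect to the Brownian motion in its It\^o integral. We shall see that its integrated form is pathwise unique with respect to $W$.

\subsection{Pathwise clocks and limit theorems}

Our results hold for every continuous non-decreasing $f$ with $f(0)=0$.
\begin{enumerate}
\item \emph{Well-posedness} (Theorem \ref{thm:wp}). Equation \eqref{eq:clock} has a unique strong solution if $K$ has a non-increasing resolvent of the first kind and $G=K*B$ with $B\ge0$ non-decreasing. For non-degenerate noise and positive $G$, these conditions are also necessary for existence.
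\item \emph{Convergence} (Theorem \ref{thm:limit}). If the kernels converge weakly to a measure $\mu$, the clocks converge almost surely to a generalised clock with kernel $\mu$. The case $\mu=\delta_0$ contains \cite[Theorem 3.9]{AAS}.
\item \emph{Rates} (Theorem \ref{thm:rate}). The $L^1$ distance between two clocks is bounded by an expression that involves only the noise-free equations. For ordered data and at most quadratic $f$, this expression equals the Wasserstein distance.
\end{enumerate}

The main tool is an inequality satisfied by all truncations $X\wedge y$ of a clock. It survives weak limits of the kernel, and it prevents the limit from jumping past a first passage time. Together with a maximum principle, it gives a comparison theorem that needs no regularity of the path $y\mapsto W_{f(y)}$.

Some ingredients are known. Our kernels are, up to a linear drift, the completely positive kernels of Cl\'ement and Nohel \cite{CN} and their weak limits. The maximum principle is a form of the nonnegativity preservation used in \cite{ALP} and characterised by Alfonsi \cite{Alf}. Monotonicity results for deterministic equations with such kernels appear in \cite{FL}. Identifying two ordered processes through their means is taken from \cite{AAS}, and deriving an $L^1$ bound from order preservation follows Crandall and Tartar \cite{CT}.

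\paragraph{Outline of the paper.} Section \ref{sec:frame} sets up the deterministic theory. Section \ref{sec:main} states the main results, and Section \ref{sec:appl} applies them to the large-time, fast and hyper-rough regimes. Section \ref{sec:proofs} contains the proofs for Sections \ref{sec:frame} and \ref{sec:main}. Appendix \ref{app} collects facts on kernels.

\section{Pathwise framework}\label{sec:frame}

Fix $T\in(0,\infty]$. A \emph{kernel} is a non-negative Radon measure $\mu$ on $[0,T)$, and a function $K$ is identified with $K(t)dt$. We write
\[
\mu*\phi(t)=\int_{[0,t]}\phi(t-s)\,\mu(ds),\qquad \bar\mu(t)=\mu([0,t]).
\]
If $\phi$ is right-continuous and locally bounded, so is $\mu*\phi$. Changing $\phi$ on a Lebesgue null set changes $\mu*\phi$ only on a null set. We use these two facts freely to pass from almost every $t$ to every $t$. The propositions of this section are proved in Section \ref{sec:detproofs}.

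\subsection{Clocks with a deterministic driver}

An \emph{input} is a right-continuous, locally bounded $G:[0,T)\to\R$. A \emph{driver} is a continuous $F:\R_+\to\R$ with $F(0)=0$.

\begin{defn}\label{def:clock}
A \emph{clock} for $(\mu,G,F)$ is a non-decreasing, right-continuous function $x:[0,T)\to[0,\infty]$ such that
\begin{align}
x(t)&=G(t)+\mu*F(x)(t)&&\text{whenever }x(t)<\infty,\tag{E}\label{E}\\
x(t)\wedge y&\le G(t)+\mu*F(x\wedge y)(t)&&\text{for all }t<T\text{ and }y\in\R_+.\tag{N}\label{N}
\end{align}
\end{defn}

We call \eqref{N} the no-overshoot condition. For $\mu=\delta_0$, it says that $y-F(y)\le G(t)$ for all $y\le x(t)$, while \eqref{E} asks for equality at $y=x(t)$. So, if $G\ge0$ is non-decreasing, $t\mapsto\inf\{y:y-F(y)>G(t)\}$ is a clock.

\begin{prop}[Compactness]\label{prop:closed}
Let $x^n$ be a clock for $(\mu^n,G^n,F^n)$. Suppose that $\mu^n\to\mu$ vaguely on $[0,T)$, that $G^n$ converges a.e.\ to an input $G$, and that $F^n\to F$ locally uniformly. Then a subsequence converges to a clock $x$ for $(\mu,G,F)$ at every continuity point of $x$ in $(0,T)$.
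\end{prop}

\subsection{Admissible data}

Let $\mathcal B$ be the set of non-decreasing, right-continuous functions $B:[0,T)\to\R_+$.

\begin{defn}\label{def:adm}
A kernel $\mu$ is \emph{admissible} if $\mu*L$ is Lebesgue measure on $[0,T)$ for some
\[
L=\kappa\delta_0+\ell(t)\,dt,\qquad \kappa\ge0,\quad \ell\in L^1_{\rm loc}[0,T)\text{ non-increasing}.
\]
The pair $(\mu,G)$ is \emph{admissible} if also $G=\mu*B$ with $B\in\mathcal B$. We then describe it by the \emph{data} $(L,B)$. We write $(L,B)\preceq(\tilde L,\tilde B)$ if $\kappa\ge\tilde\kappa$, $\ell\ge\tilde\ell$ and $B\le\tilde B$.
\end{defn}

The function $\ell$ may change sign. The kernel $\delta_0$ is admissible, with $L=dt$. So is every non-zero, locally integrable, completely monotone $K$, with $\ell\ge0$ \cite[Theorem 5.5.4]{GLS}. For admissible data, convolving \eqref{E} with $L$ gives
\begin{equation}\label{eq:Lform}
L*x(t)=\int_0^t\bigl(B+F(x)\bigr)\,ds\qquad\text{whenever }x(t)<\infty .
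\end{equation}

\begin{prop}[Comparison]\label{prop:comp}
Let $x$ be a clock for $(L,B,F)$, let $\tilde B\in\mathcal B$ and $S\le T$. Let $z:[0,S)\to\R_+$ be non-decreasing and right-continuous, and suppose that
\[
A:=L*z-\int_0^\cdot\bigl(\tilde B+F(z)\bigr)\,ds\quad\text{is non-negative and non-decreasing.}
\]
If, for some $t_1\ge0$, we have $x\le z$ on $[0,t_1)$ and $B<\tilde B$ on $[t_1,S)$, then $x\le z$ on $[0,S)$.
\end{prop}

By \eqref{eq:Lform}, a clock $z$ for $(\tilde L,\tilde B,F)$ with $\tilde\kappa\le\kappa$ and $\tilde\ell\le\ell$ satisfies the condition on $A$ on the interval $\{z<\infty\}$, with $A=(L-\tilde L)*z$.

\begin{prop}[Solution map]\label{prop:exist}
For all admissible data and every driver, there is a largest clock $\mathcal X(L,B,F)$. It is non-decreasing in $(L,B)$ for the order $\preceq$. For all $t$ and $y$, the value $\mathcal X(L,B,F)(t)\wedge y$ is a Borel function of $F|_{[0,y]}$. If $B$ is strictly increasing, there is no other clock.
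\end{prop}

\begin{prop}[Necessity]\label{prop:nec}
Let $\mu\neq0$ be a kernel and $G$ an input with $G>0$ on $(0,T)$. If $(\mu,G,F)$ has a clock for every driver $F$, then $(\mu,G)$ is admissible.
\end{prop}

\section{Volterra clocks: well-posedness and limit theorems}\label{sec:main}

From now on $\lambda,\nu\ge0$, and $f:\R_+\to\R_+$ is continuous and non-decreasing with $f(0)=0$. The \emph{Brownian driver} is
\[
F(y)=-\lambda y+\nu W_{f(y)} .
\]
We call $f$ \emph{at most quadratic} if $\sup_y f(y)/(1+y^2)<\infty$. We call the noise \emph{non-degenerate} if $\nu>0$ and $f$ is strictly increasing.

\subsection{Strong existence and uniqueness}

The next definition is \cite[Definition 3.7]{AAS} without the requirement that $W_{f(X)}$ be a martingale.

\begin{defn}\label{def:weak}
Let $T<\infty$, let $K\in L^1([0,T],\R_+)$, and let $G$ be non-decreasing with $G(0)=0$. A \emph{weak solution} on $[0,T]$ consists of a $(\mathcal G_s)$-Brownian motion $W$ and a continuous non-decreasing process $X$, such that each $f(X_t)$ is a $(\mathcal G_s)$-stopping time and \eqref{eq:clock} holds almost surely on $[0,T]$.
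\end{defn}

Lemma \ref{lem:N} shows that every weak solution is almost surely a clock, whatever the kernel.

\begin{thm}\label{thm:wp}
Let $F$ be the Brownian driver.
\begin{enumerate}
\item If $(\mu,G)$ is admissible, then almost surely $(\mu,G,F)$ has exactly one clock $X$. It is a Borel functional of $W$, each $f(X_t)$ is a stopping time, and $\E X_t\le G(t)$.
\item If moreover $\mu=K(t)dt$, then $X$ is continuous and, on each $[0,S]$ with $S<T$, it is the only weak solution driven by $W$. The process $W_{f(X)}$ is a local martingale, and a martingale if $f$ is at most quadratic.
\item Conversely, let the noise be non-degenerate, $\mu\ne0$, and $G>0$ on $(0,T)$. If $(\mu,G,F)$ has a clock almost surely, then $(\mu,G)$ is admissible. This applies in particular if \eqref{eq:clock} has a weak solution on $[0,T]$.
\end{enumerate}
\end{thm}
\begin{proof}
See Section \ref{sec:wpproof}.
\end{proof}

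The existence theorem of \cite{AAS} takes $K$ completely monotone and $G=\int_0^\cdot(a+K*b)\,ds$, with $a\ge0$ non-decreasing and $b\ge0$ locally bounded. Taking $a$ right-continuous, this corresponds to
\begin{equation}\label{eq:ab}
B=L*a+\bar b\in\mathcal B,\qquad\bar b=\int_0^\cdot b\,ds .
\end{equation}
So those solutions are strong and unique, and in particular unique in law.

\begin{rem}
Beyond quadratic growth the martingale property can fail. Take $\lambda=0$, $\nu=1$, $f(y)=y^p$ with $p>2$, and $G(t)=g>0$ in \eqref{eq:passage}, and put $\tau=f(X^*_t)$. By Doob's $h$-transform, $\E[2g+W_\tau]=2g\,\mathbb Q(\tau<\infty)$, where $2g+W$ is a three-dimensional Bessel process under $\mathbb Q$. This process eventually stays above $g+s^{1/p}$ by the Dvoretzky--Erd\H os test \cite{DE}. By the Markov property, it stays above at all times with positive probability. Hence $\E W_\tau<0$, and the identity of means used in \cite{AAS} is lost.
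\end{rem}

\subsection{Almost sure convergence}

Any sequence of weak solutions $(W^n,X^n)$ can be realised with $W^n=W$ for all $n$: draw each $X^n$ from its conditional law given $W^n=W$. The next theorem holds for every realisation with a common $W$.

\begin{thm}\label{thm:limit}
Let $(W,X^n)$ be weak solutions on $[0,T]$ with coefficients $(K^n,G^n,f^n,\lambda^n,\nu^n)$. Suppose that
\begin{itemize}
\item $K^n(t)dt$ converges weakly on $[0,T]$ to a finite measure $\mu$;
\item $G^n$ converges a.e.\ to an input $G$;
\item $f^n\to f$ locally uniformly, $\lambda^n\to\lambda$ and $\nu^n\to\nu$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item Let $(\mu,G)$ be admissible on $[0,T)$, with clock $X$. Almost surely, $X^n_t\to X_t$ at every continuity point $t\in(0,T)$ of $X$.
\item If the limiting noise is non-degenerate and $G>0$ on $(0,T)$, then $(\mu,G)$ is automatically admissible, unless $\mu$ vanishes on $[0,T)$. In that case the convergence in (i) holds with $X=G$.
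\item In (i), suppose also that $\mu$ has no atom in $(0,T]$, that $G$ is continuous on $[0,T]$, and that $G^n\to G$ pointwise on $[0,T]$. Set $X_T=X_{T-}$. Then $X^n\to X$ in probability in $(D[0,T],M_1)$.
\end{enumerate}
For $\mu=\delta_0$, the pair $(\mu,G)$ is always admissible, and $X$ is the process $X^*$ of \eqref{eq:passage}. Under (iii), this includes $t=T$.
\end{thm}
\begin{proof}
See Section \ref{sec:limitproof}.
\end{proof}

For $\mu=\delta_0$, part (iii) gives the conclusion of \cite[Theorem 3.9]{AAS} with no growth, smoothness or martingale assumption. Part (i) also allows $G$ to jump, as it does at $t=0$ in large-time rescalings.

\subsection{Sharp error bounds}

We now take $\ell\ge0$. By Lemma \ref{lem:drift} and uniqueness, the clock with data $(L,B)$ and mean reversion $\lambda$ is the clock with data $(L+\lambda\,dt,B)$ and no mean reversion. So we may assume $\lambda=0$. We write $\mathcal W_1$ for the Wasserstein distance between the laws of two random variables.

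\begin{thm}\label{thm:rate}
Let $\lambda=0$. For $i=1,2$, let $(L^i,B^i)$ be admissible data with $\ell^i\ge0$, and let $X^i$ be their clocks for the same Brownian driver. Put
\[
L^0=(\kappa^1\vee\kappa^2)\delta_0+(\ell^1\vee\ell^2)\,dt,\qquad B^0=B^1\wedge B^2,
\]
and $G^i=\mu^i*B^i$ for $i=0,1,2$. Let $t<T$.
\begin{enumerate}
\item For all $f$ and $\nu$, we have $\E|X^1_t-X^2_t|\le G^1(t)+G^2(t)-2G^0(t)$.
\item If $f$ is at most quadratic, then $\mathcal W_1(X^1_t,X^2_t)\ge|G^1(t)-G^2(t)|$. If also $(L^1,B^1)\preceq(L^2,B^2)$, then
\[
\mathcal W_1(X^1_t,X^2_t)=\E|X^1_t-X^2_t|=G^2(t)-G^1(t).
\]
\item If $G^2=\int_0^\cdot g\,ds$ with $|g|\le C$, then
\begin{equation}\label{eq:meandiff}
G^1-G^2=\mu^1*\bigl[B^1-B^2-(L^1-L^2)*g\bigr]\quad\text{a.e.},
\end{equation}
and, for all $f$ and $\nu$,
\[
\E|X^1_t-X^2_t|\le3\bar\mu^1(t)\Bigl(\sup_{[0,t]}|B^1-B^2|+C|\kappa^1-\kappa^2|+C\int_0^t|\ell^1-\ell^2|\,ds\Bigr).
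\]
\end{enumerate}
\end{thm}
\begin{proof}
See Section \ref{sec:rateproof}.
\end{proof}

\section{Applications}\label{sec:appl}

We return to the three regimes of \cite[Section 4]{AAS}, now with arbitrary $f$. In Sections \ref{sec:fast} and \ref{sec:rough}, $T<\infty$, the functions $a,b$ are as in \eqref{eq:ab}, and $\|\cdot\|_\infty$ is taken over $[0,T]$. The almost sure convergence stated there is at all continuity points of the limit in $(0,T)$.

\subsection{Large-time limit}

\begin{cor}\label{cor:large}
Let $T=\infty$, $\ell\ge0$ and $B(\infty)<\infty$, and put $q=\ell(\infty)=1/\mu(\R_+)$. Suppose that $q+\lambda>0$ or that the noise is non-degenerate. Then, almost surely,
\[
\lim_{t\to\infty}X_t=\inf\{y\ge0:\ (q+\lambda)y-\nu W_{f(y)}>B(\infty)\}.
\]
\end{cor}
\begin{proof}
Put $Z(y)=qy-F(y)$. If $Z(y)>B(\infty)$, apply Proposition \ref{prop:comp} with $z\equiv y$ and $\tilde B\equiv Z(y)$, so that $A(t)=y(\bar L(t)-qt)$. It gives $X\le y$. If $X_\infty<\infty$, dividing \eqref{eq:Lform} by $t$ and letting $t\to\infty$ gives $Z(X_\infty)=B(\infty)$. So $X_\infty$ lies between $\inf\{y:Z(y)\ge B(\infty)\}$ and $\inf\{y:Z(y)>B(\infty)\}$. These agree almost surely by Lemma \ref{lem:regular}.
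\end{proof}

This covers non-integrable kernels with $\lambda=0$. For fractional kernels and $f(y)=y$, it proves the $1/2$-stable limit that \cite[Example 4.6]{AAS} derives only formally. The exponent $\alpha=1/2$ is the case of Dawson and Fleischmann \cite{DF}.

\subsection{Fast regime}\label{sec:fast}

Let $K\ne0$ be locally integrable and completely monotone, and let $\lambda>0$. Let $X^n$ solve \eqref{eq:clock} with $(\lambda,\nu)$ replaced by $(n\lambda,n\nu)$ and with input $\int_0^\cdot(a+nK*b)\,ds$. Put $X^*_t=\inf\{y:\lambda y-\nu W_{f(y)}>\bar b(t)\}$.

\begin{cor}\label{cor:fast}
We have $X^n\to X^*$ almost surely, and
\[
\E|X^n_t-X^*_t|\le\frac{3\bar L(t)}{\lambda n}\Bigl(a(t)+\frac{\|b\|_\infty}{\lambda}\Bigr).
\]
If $f$ is at most quadratic and $a,b$ are continuous, then for $t>0$
\[
\liminf_{n\to\infty}n\,\mathcal W_1(X^n_t,X^*_t)\ge\lambda^{-2}\,|L*(\lambda a-b)(t)| .
\]
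When $a=0$, the limit exists and equals the right-hand side.
\end{cor}
\begin{proof}
For the driver $\nu W_f$, the clock $X^n$ has data $(L/n+\lambda\,dt,\ \bar b+L*a/n)$, and $X^*$ has data $(\lambda\,dt,\bar b)$. The kernel $\mu^n$ of $X^n$ satisfies $\bar\mu^n\le1/\lambda$ by \eqref{eq:massmono}. Its Laplace transform tends to $1/\lambda$, so $\mu^n\to\delta_0/\lambda$ vaguely. Theorem \ref{thm:rate}(iii) with $g=b/\lambda$ gives the upper bound, and shows that the two inputs differ by $n^{-1}\mu^n*L*(a-b/\lambda)$. Proposition \ref{prop:closed} and uniqueness give the almost sure convergence. The rest follows from Theorem \ref{thm:rate}(ii), since the data are ordered when $a=0$.
\end{proof}

\subsection{Hyper-rough regime}\label{sec:rough}

Let $X^\alpha$ solve \eqref{eq:clock} with $K_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$ and input $\int_0^\cdot(a+K_\alpha*b)\,ds$. Let $X^*$ be given by \eqref{eq:passage} with $G=\bar a+\bar b$. Put $\psi(s)=-\log s-\gamma_{\rm E}$, where $\gamma_{\rm E}$ is Euler's constant.

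\begin{cor}\label{cor:rough}
As $\alpha\downarrow0$, we have $X^\alpha\to X^*$ almost surely. There is a constant $C$, depending only on $a$, $b$ and $T$, such that
\[
\sup_{t<T}\E|X^\alpha_t-X^*_t|\le C\alpha\qquad\text{for }\alpha\le1/2 .
\]
If $f$ is at most quadratic, then for $t>0$
\[
\liminf_{\alpha\downarrow0}\alpha^{-1}\mathcal W_1(X^\alpha_t,X^*_t)\ge(1+\lambda)^{-2}\,|\psi*(\lambda a-b)(t)| .
\]
\end{cor}
\begin{proof}
Here $\ell_\alpha(t)=t^{-\alpha}/\Gamma(1-\alpha)$, and $(\ell_\alpha-1)/\alpha\to\psi$ in $L^1(0,T)$. For the driver $\nu W_f$, the two sets of data are $((\ell_\alpha+\lambda)dt,\ \ell_\alpha*a+\bar b)$ and $((1+\lambda)dt,\ \bar a+\bar b)$. The kernel $\mu^\alpha$ of the first has Laplace transform $1/(p^\alpha+\lambda)$, so it tends to $\delta_0/(1+\lambda)$. Also $\bar\mu^\alpha(t)\le t^\alpha/\Gamma(1+\alpha)$ by \eqref{eq:massmono}. With $g=(a+b)/(1+\lambda)$, formula \eqref{eq:meandiff} shows that the inputs differ by $(1+\lambda)^{-1}\mu^\alpha*(\ell_\alpha-1)*(\lambda a-b)$. We conclude as in Corollary \ref{cor:fast}.
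\end{proof}

So the orders $1/n$ and $\alpha$ cannot be improved in general. We do not claim a matching lower bound when the displayed constants vanish or when $f$ grows faster than quadratically.

\begin{example}
Part of the memory can survive in the limit. Let $K$ be locally integrable and completely monotone, let $c>0$, and take the kernels $cK_\alpha+K$ with inputs $(cK_\alpha+K)*B$, where $B\in\mathcal B$. They converge to $\mu=c\delta_0+K$ and $\mu*B$. Propositions \ref{prop:exist}, \ref{prop:closed} and \ref{prop:nec}, applied with $B\equiv1$, show that $\mu$ is admissible. So, for every $f$, the clocks converge almost surely to the unique clock solving
\[
(1+c\lambda)X_t-c\nu W_{f(X_t)}=\mu*B(t)+\int_0^tK(t-s)F(X_s)\,ds .
\]
\end{example}

\section{Proofs}\label{sec:proofs}

Sections \ref{sec:wpproof}--\ref{sec:rateproof} use the deterministic results of Section \ref{sec:frame}, which are proved independently in Section \ref{sec:detproofs}. We replace $(\mathcal G_s)$ by its usual augmentation and put $\mathcal H_y=\mathcal G_{f(y)}$. Then $N_y=W_{f(y)}$ is a continuous $(\mathcal H_y)$-martingale with bracket $f(y)$.

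\subsection{Proof of Theorem \ref{thm:wp}}\label{sec:wpproof}

The idea of the first lemma is that the Brownian motion may, with positive probability, give the clock almost no further push after level $y$. The clock must remain non-decreasing on that event too.

\begin{lem}\label{lem:N}
Let $(W,X)$ be a weak solution on $[0,T]$. Each $X_t$ is an $(\mathcal H_y)$-stopping time. Almost surely, \eqref{N} holds for all $t\in[0,T]$ and $y\ge0$.
\end{lem}
\begin{proof}
Put $M=W_{f(X)}$. By Lemma \ref{lem:kernels}(i), $X=(\delta_0+\lambda K)^{-1}*(G+\nu K*M)$. So $X_t$ is a function of $(M_s)_{s\le t}$, and is therefore $\mathcal G_{f(X_t)}$-measurable. Hence
\[
\{X_t\le y\}=\{X_t\le y\}\cap\{f(X_t)\le f(y)\}\in\mathcal H_y .
\]
In particular, the process $X\wedge y$ is $\mathcal H_y$-measurable.

Fix $t$ and $y$, and put $D=G(t)+K*F(X\wedge y)(t)$. On $\{X_t\le y\}$, \eqref{N} follows from \eqref{eq:clock}. Suppose that $\mathbb P(X_t>y,\ D<y)>0$. Then, for some $\varepsilon\in(0,1)$ and $C<\infty$, the event
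\[
\Omega_1=\Bigl\{X_t>y,\quad D+\varepsilon\|K\|_1<y,\quad\sup_{[0,y]}|F|\le C\Bigr\}\in\mathcal H_y
\]
has positive probability. Choose $R>y+G(T)+(C+1)\|K\|_1$. The event
\[
\Omega_2=\{\nu(W_s-W_{f(y)})\le\varepsilon\text{ for all }s\in[f(y),f(R)]\}
\]
is independent of $\mathcal H_y$ and has positive probability. On $\Omega_1\cap\Omega_2$, we have $F(u)\le F(u\wedge y)+\varepsilon$ for all $u\le R$, because $\lambda\ge0$. As long as $X\le R$, equation \eqref{eq:clock} then gives $X\le G(T)+(C+1)\|K\|_1<R$. By continuity, $X<R$ on $[0,T]$. Therefore $X_t\le D+\varepsilon\|K\|_1<y$, a contradiction.

Finally, $G=X-K*F(X)$ is continuous. So both sides of \eqref{N} are continuous in $(t,y)$, and the null set can be chosen independently of $(t,y)$.
\end{proof}

\begin{lem}\label{lem:mean}
Let $X$ be almost surely a clock for $(\mu,G,F)$, and suppose that each $X_t$ is an $(\mathcal H_y)$-stopping time. Then $\E X_t\le G(t)$. If $f$ is at most quadratic, then $N_X$ is a martingale and $\E X=G-\lambda\,\mu*\E X$.
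\end{lem}
\begin{proof}
Optional stopping gives $\E F(X_s\wedge y)\le0$. Take expectations in \eqref{N} and let $y\to\infty$ to get the first claim. If $f$ is at most quadratic, the Burkholder--Davis--Gundy inequality gives
\[
\E\sup_{y\le X_t}|N_y|\le C\,\E\sqrt{f(X_t)}<\infty .
\]
So optional stopping applies at the times $X_s$, $s\le t$, and we may take expectations in \eqref{E}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
\emph{Existence.} Let $X=\mathcal X(L,B,F)$. By Proposition \ref{prop:exist}, $\{X_t<y\}\in\mathcal H_y$. So $X_t$ is an $(\mathcal H_y)$-stopping time, and $\E X_t\le G(t)$ by Lemma \ref{lem:mean}. The event $\{f(X_t)<s\}$ is, up to a null set, the union of the events $\{X_t<y\}$ over rational $y$ with $f(y)<s$. So $f(X_t)$ is a $(\mathcal G_s)$-stopping time.

\emph{Uniqueness.} Put $t_*=\inf\{t:B(t)>0\}\wedge T$, $t_k=t_*+1/k$, and
\[
B_k(t)=\Bigl(1-\frac{e^{-t}}{k+1}\Bigr)B(t)\,\one_{\{t\ge t_k\}} .
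\]
On $[t_k,T)$, the function $B_k$ is strictly increasing and $B_k<B$. Let $x^k=0$ before $t_k$, and let $x^k(t_k+\cdot)=\mathcal X(L,B_k(t_k+\cdot),F)$. Since $F(0)=0$, $x^k$ is a clock for $(L,B_k,F)$. By Proposition \ref{prop:comp}, every clock $x$ for $(L,B,F)$ satisfies $x^k\le x\le X$.

We claim that
\begin{equation}\label{eq:gap}
\E[X_t-x^k(t)]\le\mu*(B-B_k)(t).
\end{equation}
If $f$ is bounded, Lemma \ref{lem:mean} shows that the left-hand side $m\ge0$ satisfies $m=\mu*(B-B_k)-\lambda\mu*m$, which gives \eqref{eq:gap}. In general, replace $f$ by $f(\cdot\wedge R)$. This leaves $F$ unchanged on $[0,R]$. By Proposition \ref{prop:exist}, it leaves $X_t$ and $x^k(t)$ unchanged once $R>X_t$. Fatou's lemma as $R\to\infty$ gives \eqref{eq:gap}.

The right-hand side of \eqref{eq:gap} tends to $0$ for a.e.\ $t$. So, almost surely, $\sup_kx^k(t)=X_t$ for all $t$ in a countable dense set. On this event every clock equals $X$, by right-continuity. This proves (i).

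\emph{Part (ii).} The process $X=K*(B+F(X))$ is continuous, so it is a weak solution. Any other weak solution is a clock by Lemma \ref{lem:N}, hence equals $X$. For each $y$, the process $(N_{X_t\wedge y})_t$ is an $(\mathcal H_{X_t})$-martingale. So $N_X$ is a local martingale, localised by the hitting times of $X$. The last claim is in Lemma \ref{lem:mean}.

\emph{Part (iii).} By Proposition \ref{prop:closed}, the drivers that admit a clock form a closed set. For non-degenerate noise, the law of $F$ has full support in the space of drivers, because Wiener measure has full support and $f$ is a homeomorphism onto its range. So every driver admits a clock, and Proposition \ref{prop:nec} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}\label{sec:limitproof}

We first record a standard property of first passage times.

\begin{lem}\label{lem:regular}
Let $Z(y)=\beta y-\nu W_{f(y)}$ with $\beta\ge0$, and let $h\ge0$. If $\beta>0$ or the noise is non-degenerate, then $\inf\{y:Z(y)\ge h\}=\inf\{y:Z(y)>h\}$ almost surely.
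\end{lem}
\begin{proof}
Let $\sigma$ be the first infimum, and work on $\{\sigma<\infty\}$. If $f$ is constant just after $\sigma$, then $\beta>0$ and $Z$ increases there. Otherwise, the strong Markov property at $f(\sigma)$ gives points $y\downarrow\sigma$ with $W_{f(y)}<W_{f(\sigma)}$, and $Z(y)>h$ at these points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
\emph{Parts (i) and (ii).} Almost surely, each $X^n$ is a clock by Lemma \ref{lem:N}, and the drivers $F^n$ converge to $F$ locally uniformly. By Proposition \ref{prop:closed}, every subsequence has a further subsequence converging to a clock for $(\mu,G,F)$. Under (i), that clock is $X$ by Theorem \ref{thm:wp}(i), so the whole sequence converges. Under (ii), the existence of that clock gives admissibility by Theorem \ref{thm:wp}(iii), unless $\mu$ vanishes on $[0,T)$. In the latter case $G$ is the only clock.

\emph{Part (iii).} Non-decreasing functions converge in $M_1$ if they converge on a dense set containing $0$ and $T$ \cite[Corollary 12.5.1]{Whi}. We have $X^n_0=0$, and $X_0=0$ because $\E X_0\le G(0)=0$. Also $\E X_{T-}\le G(T)$. By (i) and extraction of subsequences, it suffices to show that $X^n_T\to X_{T-}$ in probability.

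Fix $y>0$ and a time $r\in(0,T)$ at which $X$ is almost surely continuous. This excludes only countably many $r$. Put $\Phi^n_s=F^n(X^n_s\wedge y)$ and $\Phi_s=F(X_s\wedge y)$. On $\Omega_n=\{X^n_r<y\}$, use \eqref{N} at time $T$ and \eqref{E} at time $r$:
\[
X^n_T\wedge y-X^n_r\wedge y\le G^n(T)-G^n(r)+K^n*\Phi^n(T)-K^n*\Phi^n(r).
\]
Off $\Omega_n$, the left-hand side vanishes. In the filtration $(\mathcal H_y)$ of the $n$-th weak solution, $F^n$ is a supermartingale. So optional stopping gives $\E[\Phi^n_s\one_{\Omega_n}]\le\E[\Phi^n_r\one_{\Omega_n}]$ for $s\ge r$. Hence
\begin{equation}\label{eq:end}
\E[X^n_T\wedge y-X^n_r\wedge y]\le G^n(T)-G^n(r)+\E\Bigl|\int_0^Th^n_r(u)K^n(u)\,du\Bigr|,
\end{equation}
where $h^n_r(u)=\Phi^n_{(T-u)\wedge r}-\Phi^n_{r-u}\one_{\{u\le r\}}$. This inequality involves only the law of $(W,X^n)$. Define $h_r$ in the same way from $\Phi$. All these functions are bounded by $C(1+\sup_{s\le C}|W_s|)$, for a constant $C$ depending on $y$.

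By (i) and monotonicity, almost surely $h^n_r(u_n)\to h_r(u)$ whenever $u_n\to u$, for all $u$ outside a countable subset of $(0,T]$. That subset is $\mu$-null. By the extended continuous mapping theorem, the integral in \eqref{eq:end} tends to $\int h_r\,d\mu$.

Now let $r\uparrow T$. We have $h_r(0)=0$. For $u\in(0,T)$, $h_r(u)$ tends to $\Phi_{T-u}-\Phi_{(T-u)-}$, which vanishes for all but countably many $u$. Dominated convergence and the continuity of $G$ give
\[
\lim_{r\uparrow T}\limsup_{n\to\infty}\E[X^n_T\wedge y-X^n_r\wedge y]=0 .
\]
Since $X^n_r\to X_r$ as $n\to\infty$ and $X_r\to X_{T-}$ as $r\uparrow T$, we get $X^n_T\wedge y\to X_{T-}\wedge y$ in $L^1$. As $y$ is arbitrary, (iii) follows.

\emph{The Dirac case.} Here $G\in\mathcal B$, as a limit of non-negative non-decreasing functions. The process $X^*$ is a clock, so $X=X^*$ on $[0,T)$. Under (iii), continuity gives $X^*_{T-}-F(X^*_{T-})=G(T)$. Hence $X^*_{T-}=X^*_T$ almost surely, by Lemma \ref{lem:regular}.
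\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}\label{sec:rateproof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The data $(L^0,B^0)$ are admissible by Lemma \ref{lem:kernels}(ii). By Proposition \ref{prop:exist}, their clock satisfies $X^0\le X^1\wedge X^2$. So
\[
|X^1_t-X^2_t|\le X^1_t+X^2_t-2X^0_t .
\]
If $f$ is at most quadratic, then $\E X^i_t=G^i(t)$ by Lemma \ref{lem:mean}, and (i) follows. For general $f$, replace it by $f(\cdot\wedge R)$ and use Fatou's lemma, as for \eqref{eq:gap}.

For (ii), $\mathcal W_1$ lies between the difference of the means and $\E|X^1_t-X^2_t|$. For ordered data, $G^0=G^1$, so the two bounds agree by (i).

For (iii), the identities $L^i*G^i=\int_0^\cdot B^i\,ds$ give
\[
L^1*(G^1-G^2)=\int_0^\cdot\bigl[B^1-B^2-(L^1-L^2)*g\bigr]\,ds .
\]
Convolving with $\mu^1$ and differentiating gives \eqref{eq:meandiff}. Let $\eta(t)$ be the expression in parentheses in (iii). By right-continuity, $|G^1-G^2|\le\bar\mu^1\eta$ everywhere. The same argument applies with index $0$ in place of $1$, and gives $|G^0-G^2|\le\bar\mu^0\eta$. Finally, $\bar\mu$ is the only clock for $B\equiv1$ and $F=0$. So Proposition \ref{prop:exist} shows that, for any two admissible kernels,
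\begin{equation}\label{eq:massmono}
\kappa\ge\tilde\kappa\ \text{ and }\ \ell\ge\tilde\ell\quad\Longrightarrow\quad\mu([0,t])\le\tilde\mu([0,t]).
\end{equation}
Thus $\bar\mu^0\le\bar\mu^1$, and $G^1+G^2-2G^0=(G^1-G^2)+2(G^2-G^0)\le3\bar\mu^1\eta$.
\end{proof}

\subsection{Proofs for Section \ref{sec:frame}}\label{sec:detproofs}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
By Helly's theorem in $[0,\infty]$, a subsequence converges to a non-decreasing right-continuous $x$ at its continuity points in $(0,T)$. For fixed $y$, $F^n(x^n\wedge y)\to F(x\wedge y)$ boundedly and a.e. By Lemma \ref{lem:kernels}(iii), \eqref{N} passes to the limit for a.e.\ $t$, hence for every $t$.

If $x(s)<\infty$, choose a continuity point $t>s$ and a level $y$ with $x(t)<y<\infty$. For large $n$, $x^n<y$ on $[0,t]$, so \eqref{N} is an equality there. The equality passes to the limit on $[0,t)$, which gives \eqref{E} at $s$.
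\end{proof}

\begin{lem}[Maximum principle]\label{lem:max}
Let $\mu$ be admissible and $0\le t_0<t_2\le T$. Let $w$ be right-continuous and locally bounded on $[0,t_2)$, with $w\ge0$ on $[0,t_0)$. Put $V=L*w$, with $V(0-)=0$. If $V(t_0-)$ exists and $V-V(t_0-)$ is non-negative and non-decreasing on $[t_0,t_2)$, then $w\ge0$ on $[0,t_2)$.
\end{lem}
\begin{proof}
Let $v=w\one_{[t_0,t_2)}$. Then $L*v=0$ before $t_0$. For $t\ge t_0$,
\begin{align*}
L*v(t)={}&\bigl[V(t)-V(t_0-)\bigr]+\bigl[V(t_0-)-\ell*w(t_0)\bigr]\\
&+\int_0^{t_0}\bigl(\ell(t_0-s)-\ell(t-s)\bigr)w(s)\,ds .
\end{align*}
Since $\ell*w$ is continuous, the second bracket equals $\lim_{s\uparrow t_0}\kappa w(s)\ge0$, or $0$ if $t_0=0$. The other two terms are non-negative and non-decreasing in $t$. So $L*v$ is non-negative and non-decreasing, and hence so is $\int_0^\cdot v\,ds=\mu*(L*v)$. Thus $v\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
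Suppose that $t_0=\inf\{t<S:x(t)>z(t)\}<S$. Then $t_0\ge t_1$, and $x(t_0)\ge z(t_0)=:y_0$ by right-continuity. Put $\varepsilon=(\tilde B(t_0)-B(t_0))/2>0$. Choose $y>y_0$ such that the oscillation of $F$ on $[y_0,y]$ is at most $\varepsilon$. Then choose $t_2\in(t_0,S)$ such that $z<y$ and $\tilde B-B\ge\varepsilon$ on $[t_0,t_2)$.

Let $\hat x=\mu*(B+F(x\wedge y))$ and $w=z-\hat x$. On $[0,t_0)$ we have $x\le z<y$, so $\hat x=x$ by \eqref{E}, and $w\ge0$ there. Moreover,
\[
L*w=A+\int_0^\cdot\bigl(\tilde B-B+F(z)-F(x\wedge y)\bigr)\,ds .
\]
On $[t_0,t_2)$, both $z$ and $x\wedge y$ lie in $[y_0,y]$, so the integrand is non-negative. Lemma \ref{lem:max} gives $w\ge0$ on $[t_0,t_2)$. By \eqref{N}, $x\wedge y\le\hat x\le z<y$ there. So $x\le z$ on $[t_0,t_2)$, which contradicts the definition of $t_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
\emph{Existence.} First let $F$ be Lipschitz, and work on $[0,S)$ with $S<T$. Choose $c\ge0$ so large that $H(y)=F(y)+cy$ is non-decreasing and $\ell+c>0$ on $(0,S)$. Let $\mu_c$ be the kernel that Lemma \ref{lem:kernels}(ii) associates with $L+c\,dt$. The map
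\[
\Psi(z)=\mu_c*(B+H(z))
\]
preserves order, and maps the set of non-negative non-decreasing functions into itself. So the iterates $z_0=0$, $z_{k+1}=\Psi(z_k)$ increase to a non-decreasing function $z$, and $z=\Psi(z)$ where $z$ is finite.

We show by induction that $z_k\wedge y\le\Psi(z_k\wedge y)$. This is clear for $k=0$. For the inductive step, note that $\Psi(z_{k+1}\wedge y)\ge\Psi(z_k\wedge y)$. If $z_k(t)\ge y$, the right-hand side at $t$ is at least $y$, by the induction hypothesis. If $z_k(t)<y$, it equals $z_{k+1}(t)$. This completes the induction.

Letting $k\to\infty$, we see that the right-continuous version of $z$ is a clock for $(L+c\,dt,B,H)$. By Lemma \ref{lem:drift}, it is a clock for $(L,B,F)$ on $[0,S)$. For a general driver, approximate it locally uniformly by Lipschitz drivers, let $S\uparrow T$, and use Proposition \ref{prop:closed} with a diagonal extraction.

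\emph{Strictly increasing $B$.} Let $x$ and $\tilde x$ be clocks for two drivers $F$ and $\tilde F$ that agree on $[0,y]$. Let $[0,S)=\{\tilde x<y\}$. On this interval $\tilde x$ satisfies \eqref{eq:Lform} with the driver $F$. For $h>0$, let $x^h$ and $B^h$ be $x$ and $B$ delayed by $h$, and set to $0$ on $[0,h)$. Then $x^h$ is a clock for $(L,B^h,F)$, and $B^h<B$ on $[h,T)$. Proposition \ref{prop:comp} with $t_1=h$ gives $x(t)\le\tilde x(t+h)$ whenever $t+h<S$. Letting $h\downarrow0$ gives $x\wedge y\le\tilde x\wedge y$. By symmetry, $x\wedge y=\tilde x\wedge y$.

So the clock is unique, and $x\wedge y$ depends only on $F|_{[0,y]}$. By uniqueness and Proposition \ref{prop:closed}, $h^{-1}\int_t^{t+h}(x\wedge y)\,ds$ is continuous in $F$. Its limit $x(t)\wedge y$ as $h\downarrow0$ is therefore Borel.

\emph{General $B$.} Let $x^k$ be the unique clock for $B(t)+(1+t)/k$. By Proposition \ref{prop:comp}, $x^k$ decreases in $k$ and dominates every clock with driver $F$ and data $\preceq(L,B)$. The infimum of the $x^k$ is non-decreasing and upper semicontinuous, hence right-continuous. It is a clock for $(L,B,F)$ by Proposition \ref{prop:closed}, and it has all the stated properties.
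\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
For $\gamma>0$, put $J_\gamma=(\delta_0+\gamma\mu)^{-1}$, $\mu_\gamma=J_\gamma*\mu$ and $G_\gamma=J_\gamma*G$. Note that $J_\gamma=\delta_0-\gamma\mu_\gamma$.

\emph{Positivity of the resolvents.} Fix $a\ge0$, and let $x^k$ be a clock for the driver $a(ky\wedge1)-\gamma y$. By \eqref{N}, $x^k\le G+a\bar\mu$. So \eqref{E} holds everywhere:
\[
x^k+\gamma\mu*x^k=G+a\,\mu*(kx^k\wedge1)\ge G .
\]
Along a subsequence, $x^k\to x\in\mathcal B$ a.e., and $x+\gamma\mu*x\ge G$. Since $G>0$ on $(0,T)$, also $x>0$ there. Thus $kx^k\wedge1\to1$ a.e., and $x=G_\gamma+a\bar\mu_\gamma$. Taking $a=0$, and then letting $a\to\infty$, we obtain
\[
G_\gamma\in\mathcal B,\qquad\mu_\gamma\ge0 .
\]

\emph{The input.} We have $G_\gamma+\gamma\mu*G_\gamma=G$. Suppose that $s_0=\min\operatorname{supp}\mu>0$. Then $G_\gamma=G$ on $[0,s_0)$. For $s_0<t<(2s_0)\wedge T$, this gives $G_\gamma(t)=G(t)-\gamma\mu*G(t)$, which is negative for large $\gamma$. This contradiction shows that $\bar\mu>0$ on $(0,T)$.

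Put $B_\gamma=\gamma G_\gamma\in\mathcal B$. Then $B_\gamma(t)\bar\mu(\delta)\le\mu*B_\gamma(t+\delta)\le G(t+\delta)$ for $t+\delta<T$. So a subsequence converges a.e.\ and locally boundedly to some $B\in\mathcal B$ as $\gamma\to\infty$. The identity $B_\gamma/\gamma+\mu*B_\gamma=G$ gives $G=\mu*B$.

\emph{The kernel.} The function $\ell_\gamma=\gamma J_\gamma*1=\gamma-\gamma^2\bar\mu_\gamma$ is non-increasing. With $\Lambda_\gamma=\int_0^\cdot\ell_\gamma\,ds$, we have
\begin{equation}\label{eq:lgamma}
\mu*\ell_\gamma=\gamma\bar\mu_\gamma\ge0,\qquad\Lambda_\gamma(t)/\gamma+\mu*\Lambda_\gamma(t)=t .
\end{equation}
Fix $S<T$ and put $P_\gamma=\int_0^S\ell_\gamma^+\,ds$. Integrating the first relation over $[0,S]$ gives, for $t<S$,
\[
0\le\int_0^S\ell_\gamma(s)\bar\mu(S-s)\,ds\le P_\gamma\bar\mu(S)-\ell^-_\gamma(t)\int_0^{S-t}\bar\mu\,ds .
\]
So $\ell_\gamma^-(t)\le C_tP_\gamma$, where $C_t$ is finite, non-decreasing in $t$, and independent of $\gamma$.

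Choose $\delta\in(0,S/2]$ with $\delta C_\delta\le1/2$. We claim that $\Lambda_\gamma(s)\ge sP_\gamma/S$ for $s\le\delta$. If $\ell_\gamma(s)\ge0$, this holds because $\ell_\gamma^+$ is non-increasing. Otherwise, $\Lambda_\gamma(s)\ge P_\gamma-\delta C_\delta P_\gamma\ge P_\gamma/2$, which proves the claim. The second relation in \eqref{eq:lgamma} at $t=\delta$ now gives
\[
\delta\ge\frac{P_\gamma}{S}\int_0^\delta\bar\mu\,ds .
\]
So $P_\gamma$ is bounded in $\gamma$. Since $S$ was arbitrary, the $\ell_\gamma$ are bounded in $L^1$, and bounded below, on each compact subinterval of $[0,T)$.

By Helly's theorem, along a subsequence, $\ell_\gamma\to\ell$ a.e.\ and $\ell_\gamma\,dt\to L=\kappa\delta_0+\ell\,dt$ vaguely, with $\ell$ non-increasing and locally integrable. Fatou's lemma gives $\kappa\ge0$. Passing to the limit in \eqref{eq:lgamma} gives $\mu*\bar L(t)=t$. So $\mu*L$ is Lebesgue measure.
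\end{proof}

\appendix
\section{Kernels and resolvents}\label{app}

\begin{lem}\label{lem:kernels}
\begin{enumerate}
\item For every kernel $\mu$ and $\gamma\ge0$, the measure $\delta_0+\gamma\mu$ has a convolution inverse among the signed Radon measures on $[0,T)$.
\item Let $L=\kappa\delta_0+\ell\,dt\neq0$, with $\kappa\ge0$ and with $\ell\ge0$ non-increasing and locally integrable. Then $\mu*L=dt$ for a unique kernel $\mu$.
\item If $\mu^n\to\mu$ vaguely, and $\phi^n\to\phi$ a.e.\ and locally boundedly, then $\mu^n*\phi^n\to\mu*\phi$ in $L^1_{\rm loc}[0,T)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Write $\delta_0+\gamma\mu=c(\delta_0+\rho)$ with $c\ge1$ and $\rho(\{0\})=0$. On $[0,S]$, the measure $e^{-\beta t}\rho(dt)$ has mass less than one for large $\beta$. So the Neumann series converges.

(ii) Extend $\ell$ by its terminal value if $T<\infty$. Then $p\mapsto p\hat L(p)$ is the Laplace exponent of a possibly killed subordinator, with drift $\kappa$, L\'evy measure $-d\ell$ and killing rate $\ell(\infty)$. Its potential measure has Laplace transform $1/(p\hat L(p))$ \cite[Section III.1]{Ber}, so it is a solution. If $\mu$ and $\tilde\mu$ are two solutions, then $\mu*dt=\mu*L*\tilde\mu=\tilde\mu*dt$, so $\mu=\tilde\mu$.

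(iii) For $S<T$, the operators $\phi\mapsto\mu^n*\phi$ are uniformly bounded on $L^1(0,S)$. If $\phi$ is continuous with $\phi(0)=0$, then $\mu^n*\phi\to\mu*\phi$ pointwise and boundedly. Such functions are dense in $L^1(0,S)$, and $\phi^n\to\phi$ in $L^1(0,S)$.
\end{proof}

\begin{lem}\label{lem:drift}
Let $c\ge0$, and let $\mu$ and $\mu_c$ be admissible kernels associated with $L$ and $L+c\,dt$. Every clock for $(L+c\,dt,B,F+c\,\mathrm{id})$ is a clock for $(L,B,F)$.
\end{lem}
\begin{proof}
Convolve $\mu_c*(L+c\,dt)=dt$ with $\mu$ and cancel $dt$. This gives $(\delta_0+c\mu)*\mu_c=\mu$. Let $x$ be a clock for the first data and $z=x\wedge y$, so that $z\le\mu_c*(B+F(z)+cz)$. Convolving with the non-negative measure $\delta_0+c\mu$ gives $z\le\mu*(B+F(z))$, which is \eqref{N}. The same computation with equalities gives \eqref{E}.
\end{proof}

\end{document}
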